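\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[linesnumbered,ruled,vlined]{algorithm2e}
\usepackage{fullpage}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\II}{\mathbb{I}}
\newcommand{\Wloc}{W^{\operatorname{loc}}}
\newcommand{\Mloc}{M^{\operatorname{loc}}}
\newcommand{\mmse}{\operatorname{mmse}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\capa}{\operatorname{cap}}
\newcommand{\pen}{\operatorname{pen}}
\newcommand{\df}{\operatorname{df}}
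\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

\begin{center}
{\LARGE On the exact minimax risk of the Gaussian sequence model\\[1ex] under convex constraints}\\[3ex]
Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Neykov showed that local entropy determines the minimax risk $R$ of the Gaussian sequence model over a bounded convex set, up to constant factors. We obtain an asymptotic equality. For every convex or star-shaped $K\subset\RR^n$, bounded or not,
\begin{align*}
R=(1+o(1))\,\sigma^2\,\frac{\log \Wloc(2\sigma,c)}{\log c}
\end{align*}
as $R/\sigma^2\to\infty$ and $c\downarrow1$ slowly, uniformly in $K$ and $n$. Here $\log\Wloc$ is a local entropy in which separation is measured by a Gaussian width. We also prove Neykov's conjecture that $\sigma$ need not be known when $K$ is unbounded, and we find the exact worst-case cost of not knowing it. A single estimator has risk at most $(2+o(1))R$, and at most $(1+o(1))R$ whenever $R\le0.4558\,n\sigma^2$. The factor $2$ is optimal. Among estimators that are asymptotically never worse than the raw observation, so is the entire risk curve that we obtain.
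\end{abstract}

\section{Introduction}

Suppose that we observe $Y=\mu+\xi$, where $\xi\sim N(0,\sigma^2\II_n)$ and $\mu$ lies in a known set $K\subset\RR^n$. The subject of this paper is the minimax risk
\begin{align}\label{eq:risk}
R(\sigma^2)=\inf_{\hat\nu}\sup_{\mu\in K}\EE\|\hat\nu(Y)-\mu\|^2 .
\end{align}
For a bounded convex set of diameter $d$, the main theorem of Neykov \cite{Ney} states that
\begin{align}\label{eq:ney}
R(\sigma^2)\asymp\varepsilon^{*2}\wedge d^2,\qquad \varepsilon^*=\sup\{\varepsilon:\varepsilon^2/\sigma^2\le\log\Mloc(\varepsilon)\}.
\end{align}
Here $\Mloc(\varepsilon)$ is the largest size of an $\varepsilon/c$-packing of a set $B(\theta,\varepsilon)\cap K$ with $\theta\in K$, and $c$ is a large constant. The rate is attained by an estimator which does not use $\sigma$. For unbounded $K$ the estimator of \cite{Ney} does use $\sigma$, and it is conjectured there that this can be avoided.

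We give sharp forms of both parts of this theorem, for all star-shaped sets. For the formula, we change the notion of packing. A finite set is an $\varepsilon$-packing when its inversion about each of its points has \emph{radius} at most $1/\varepsilon$. We ask instead that the inversion have \emph{Gaussian width} at most $1/\varepsilon$, and write $\log\Wloc(\varepsilon,c)$ for the resulting local entropy. With $k=R(\sigma^2)/\sigma^2$ and $\kappa=k+2$, Theorem \ref{thm:main} shows that for a suitable $c$ close to $1$,
\begin{align*}
k=\frac{\log\Wloc(2\sigma,c)}{\log c}+O\big(\kappa^{3/4}\log^{1/4}\kappa\big).
\end{align*}
Thus the minimax risk is $\sigma^2$ times a local packing dimension of $K$, with leading constant one. The error term does not involve $n$.

For the estimator, put $\rho=R(\sigma^2)/(n\sigma^2)\in(0,1]$. Theorem \ref{thm:unknown} constructs $\nu^*$, depending only on $K$, such that for all $\sigma>0$,
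\begin{align}\label{eq:psi}
\sup_{\mu\in K}\EE\|\nu^*-\mu\|^2\le\big(1+O(\kappa^{-1/40})\big)\,n\sigma^2\Psi(\rho),\qquad
\Psi(\rho)=\begin{cases}\rho,&0\le\rho\le\rho_*,\\[.5ex] \big(\frac{3\rho-1}{1-\rho}\big)^2,&\rho_*\le\rho\le\frac12,\\[.5ex] 1,&\frac12\le\rho\le1,\end{cases}
\end{align}
where $\rho_*=0.4558\ldots$ is the root of $(3\rho-1)^2=\rho(1-\rho)^2$ in $(\frac13,\frac12)$. Since $\Psi(\rho)\le2\rho$, this proves the conjecture, with asymptotic constant $2$. For $\rho\le\rho_*$ the estimator attains the exact known-variance constant. Proposition \ref{prop:ball} shows that neither the constant $2$ nor the curve $\Psi$ can be lowered.

These results are information-theoretic. The quantity $\Wloc$ can be hard to evaluate, and $\nu^*$ is not an efficient algorithm. The constants become exact only as $k\to\infty$, although \eqref{eq:psi} gives the minimax rate in every regime.

\subsection{Related Literature}

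The use of metric entropy to describe minimax rates goes back to Le Cam \cite{LeCam}, Birg\'e \cite{Birge}, and Yang and Barron \cite{YB}. The works closest to ours are \cite{Ney} and its extensions to star-shaped sets and corrupted data by Prasadan and Neykov \cite{PN} and by Peng and Neykov \cite{PeN}. All three determine the risk up to constants and use $\sigma$ when $K$ is unbounded. Unknown variance is listed as a direction for future work in \cite{PeN}. Mourtada \cite{Mou}, Pathak and Zhivotovskiy \cite{PZ}, and Khribch and Ch\'erief-Abdellatif \cite{KC} relate coding and estimation in this model to widths and covering numbers, again up to constant factors.

Exact asymptotic constants are classical for special sets, such as ellipsoids \cite{Pin}, sparse vectors \cite{DJHS} and $\ell_p$ balls \cite{DJ}. We are not aware of an earlier geometric formula which is asymptotically exact for all convex sets. Unknown variance has been studied for model selection \cite{BGH}, sparse models \cite{Ver,CCNT} and norm constraints \cite{Cha}. In particular, Verzelen \cite{Ver} showed that it can obstruct adaptation to sparsity when the complexity of the model is comparable to $n$.

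Our proofs borrow several ideas. Section \ref{sec:main} combines the I-MMSE identity \cite{GSV} with Feinstein's greedy construction of codes \cite{Fei}. Bounding the variance of the information density by the Poincar\'e inequality is a device of Polyanskiy and Verd\'u \cite{PV}. Lemma \ref{lem:boost} is a crude form of Borell's reverse hypercontractivity \cite{Bor}. The pilot estimator of Section \ref{sec:unknown} applies Lepski's method \cite{Lep} to least squares over global nets, whose rate optimality at the right scale is shown in \cite{PZ}. The final estimator uses generalized cross-validation \cite{CW}, with degrees of freedom estimated by adding noise as in \cite{Bre,OLT}.

\subsection{Organization}

Section \ref{sec:main} proves the formula for the risk, and Section \ref{sec:examples} illustrates it. Section \ref{sec:unknown} treats unknown $\sigma^2$. Section \ref{sec:discussion} lists what remains open.

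\subsection{Notation}

Throughout, $K\subset\RR^n$ has at least two points and is star-shaped: some point of $K$ is joined to every other point by a segment in $K$. This includes all convex sets. Its diameter is $d\in(0,\infty]$. We write $\|\cdot\|$ for the Euclidean norm, $B(x,r)$ for a closed ball, and $Z$ for a standard Gaussian vector independent of everything else. The Gaussian width of a finite set $T$ is $w(T)=\EE\max_{u\in T}\ip{u}{Z}$. The letter $C$ and the symbols $\lesssim$, $\asymp$, $O(\cdot)$ refer to absolute constants, which may vary between occurrences. For a variance $t>0$ we set
\begin{align*}
k(t)=R(t)/t,\qquad \rho(t)=k(t)/n .
\end{align*}
We reserve $v=\sigma^2$ for the true variance, and abbreviate $k=k(v)$, $\kappa=k+2$ and $\Delta=\sqrt{\kappa\log\kappa}$.

\section{Main Results}\label{sec:main}

We begin with two general lemmas. In this section a \emph{prior} is a finitely supported probability measure $\pi$ on $K$, and $\mmse_\pi(t)$ is its Bayes risk at noise variance $t$. Gaussian concentration and the Gaussian Poincar\'e inequality are used in their standard forms \cite{BLM}.

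\begin{lemma}\label{lem:basic}
\begin{enumerate}
\item[(a)] $R(t)=\sup_\pi\mmse_\pi(t)$, and some estimator $\delta_t$ attains $R(t)$. Replacing $K$ by its closure does not change $R$.
\item[(b)] $R(t)$ and $\mmse_\pi(t)$ are non-decreasing in $t$, while $k(t)$ is non-increasing and at most $n$.
\item[(c)] $R(t)\gtrsim t\wedge d^2$.
\item[(d)] The function $\phi(t)=t\rho(t)/(1-\rho(t))\in(0,\infty]$ is non-decreasing.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Clearly $R(t)\ge r:=\sup_\pi\mmse_\pi(t)$. Fix $\mu_0\in K$. For a finite $F\subset K$ containing $\mu_0$ and for $r'>r$, the separating hyperplane theorem in $\RR^F$ gives an estimator with risk at most $r'$ on $F$. Such estimators form a bounded convex subset of $L^2(N(\mu_0,t\II))$. It is closed by Fatou's lemma, hence weakly compact. These sets have the finite intersection property, and we take $\delta_t$ in their intersection. By Fatou's lemma again, the risk of any estimator is lower semicontinuous in $\mu$, which gives the last claim.

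(b) One can always add noise to the data, and the estimator $Y$ has risk $nt$. Place the center of $K$ at $0$. For $\lambda\in(0,1)$ we have $\lambda K\subset K$, so $R(\lambda^2t)\ge\lambda^2R(t)$.

(c) The set $K$ contains a segment of length $\sqrt t\wedge(d/3)$. Apply Le Cam's two-point bound to its endpoints.

(d) Let $J_\pi(t)=\int\|\nabla p\|^2/p$, where $p$ is the density of $\pi*N(0,t\II)$. Brown's identity \cite{Bro} reads $\mmse_\pi(t)=nt-t^2J_\pi(t)$. Hence $t+\phi(t)=\sup_\pi n/J_\pi(t)$. Stam's inequality \cite{DCT} gives $n/J_\pi(t+t')\ge n/J_\pi(t)+t'$ for $t'>0$, and the claim follows.
\end{proof}

\begin{lemma}\label{lem:boost}
Let $X\sim N(x,t\II)$ and $\tau>0$, and let $T$ be a Borel set with $\PP(X+\sqrt\tau Z\in T)\ge p>0$. Put $F(y)=\PP(y+\sqrt\tau Z\in T)$. Then for $\eta\in(0,1)$,
\begin{align*}
\PP\big(F(X)\ge e^{-L}\big)\ge1-\eta,\qquad\text{where } L=\Big(2+\frac{4t}{\tau}\Big)\log\frac{2}{p\eta}.
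\end{align*}
\end{lemma}

\begin{proof}
The closed set $D=\{F\ge p/2\}$ satisfies $\PP(X\in D)\ge p/2$. By Gaussian concentration, $\operatorname{dist}(X,D)$ has mean at most $\sqrt{2t\log(2/p)}$, and it exceeds its mean by more than $\sqrt{2t\log(1/\eta)}$ with probability at most $\eta$. So $\operatorname{dist}(X,D)^2\le4t\log(2/(p\eta))$ with probability at least $1-\eta$. The Cauchy--Schwarz inequality gives $F(y')^2\le F(y)\exp(\|y-y'\|^2/\tau)$. Apply this with $y=X$ and $y'$ a nearest point of $D$.
\end{proof}

\subsection{Lower Bound}

For a finite set $S$ and $x\in S$, define the inversion of $S$ about $x$ by
\begin{align*}
S^x=\{0\}\cup\Big\{\frac{z-x}{\|z-x\|^2}:z\in S,\ z\ne x\Big\}.
\end{align*}

\begin{definition}[Local Width Entropy]
A finite set $S$ is a \emph{width $\varepsilon$-packing} if $w(S^x)\le1/\varepsilon$ for every $x\in S$. For a finite set $A$, let $W(\varepsilon,A)$ be the largest size of a width $\varepsilon$-packing contained in $A$. For $c>1$ let
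\begin{align*}
\Wloc(\varepsilon,c)=\sup\Big\{\frac{W(\varepsilon/c,A)}{W(\varepsilon,A)}:A\subset K\text{ finite and non-empty}\Big\}.
\end{align*}
We add the subscript $K$ when needed.
\end{definition}

\begin{remark}
Replacing $w(S^x)$ by $\max_{u\in S^x}\|u\|$ gives the ordinary packing numbers $M(\varepsilon,A)$. The supremum above then lies between $\sup_{\theta\in K}M(\varepsilon/c,B(\theta,\varepsilon/3)\cap K)$ and $\Mloc(\varepsilon)$. In this sense $\Wloc$ is the direct analogue of $\Mloc$.
\end{remark}

Let $V_x$ be the closed Voronoi cell of $x$ in $S$. Expanding squares shows that
\begin{align}\label{eq:voronoi}
x+\sqrt t\,Z\in V_x\quad\Longleftrightarrow\quad 2\sqrt t\max_{u\in S^x}\ip uZ\le1 .
\end{align}
We use this to compare width packings with channel capacity. At a given variance $t$, write $\PP_x=N(x,t\II)$ and $\PP_\pi=\sum_x\pi_x\PP_x$, and put
\begin{align*}
i_x=\log\frac{d\PP_x}{d\PP_\pi},\qquad D_x=\EE_x i_x,\qquad I_\pi(t)=\sum_x\pi_xD_x,\qquad \capa(A,t)=\max_{\pi\text{ on }A}I_\pi(t).
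\end{align*}
We need three standard facts. First, $I_\pi(t)\le\sum_x\pi_xD_{KL}(\PP_x\|\mathbb Q)$ for every probability measure $\mathbb Q$. Second, if $\pi$ attains $\capa(A,t)$, then $D_x=\capa(A,t)$ on the support of $\pi$. Both can be found in \cite{PW}. Third, the I-MMSE identity \cite{GSV} states that
\begin{align}\label{eq:immse}
I_\pi(t)=\frac12\int_0^{1/t}\mmse_\pi(1/\lambda)\,d\lambda .
\end{align}
By Lemma \ref{lem:basic}, it implies that for finite $A\subset K$ and $t'<t$,
\begin{align}\label{eq:capinc}
\capa(A,t')-\capa(A,t)\le\tfrac12\,(t/t'-1)\,k(t).
\end{align}

\begin{lemma}\label{lem:var}
For every prior, at variance $t$, we have $\sum_x\pi_x\Var_x(i_x)\le k(t)$.
\end{lemma}

\begin{proof}
If $\bar x(y)$ is the posterior mean, then $\nabla i_x(y)=(x-\bar x(y))/t$. The Poincar\'e inequality gives $\Var_x(i_x)\le\EE_x\|x-\bar x\|^2/t$. The $\pi$-average of the right side is $\mmse_\pi(t)/t$.
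\end{proof}

The point of the next result is that the error depends only on $k$, however large the capacity of $A$ may be.

\begin{proposition}\label{prop:cap}
For every finite non-empty $A\subset K$ we have $|\log W(2\sigma,A)-\capa(A,\sigma^2)|\lesssim\Delta$.
\end{proposition}

\begin{proof}
Let $S\subset A$ be a width $2\sigma$-packing, let $\pi$ be uniform on $S$, and work at variance $v$. A convex function of a Gaussian vector is at most its mean with probability at least $1/2$ \cite{Kwa}. So \eqref{eq:voronoi} gives $\PP_x(V_x)\ge1/2$. Put $\ell_x=-\log(4\PP_\pi(V_x))$. Then $\PP_x(V_x\cap\{i_x<\ell_x\})\le e^{\ell_x}\PP_\pi(V_x)=1/4$, whence $\PP_x(i_x\ge\ell_x)\ge1/4$. By Chebyshev's inequality, $\ell_x\le D_x+2\sqrt{\Var_x(i_x)}$. We average over $x$, using $\sum_x\PP_\pi(V_x)=1$, Jensen's inequality and Lemma \ref{lem:var}. This gives
\begin{align*}
\log(|S|/4)\le\capa(A,v)+2\sqrt k .
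\end{align*}

For the other direction set
\begin{align*}
v_1=(1+1/\kappa)^2v,\qquad\tau=v\Delta/\kappa,\qquad v_2=v_1+\tau,\qquad\eta=1/(4\kappa^2).
\end{align*}
Let $\pi$ attain $I:=\capa(A,v_2)$. By \eqref{eq:capinc}, $I\ge\capa(A,v)-C\Delta$. Below, $\PP_x$, $\PP_\pi$ and $i_x$ refer to variance $v_2$, while $\PP'_x$ and $\PP'_\pi$ refer to variance $v_1$.

By Lemma \ref{lem:var}, the set $A'$ of support points with $\Var_x(i_x)\le2\kappa$ has $\pi(A')\ge1/2$. For $x\in A'$, the set $T_x=\{i_x\ge I-2\sqrt\kappa\}$ satisfies $\PP_x(T_x)\ge1/2$ and $\PP_\pi(T_x)\le e^{2\sqrt\kappa-I}$. Let $E_x=\{y:\PP(y+\sqrt\tau Z\in T_x)\ge e^{-L}\}$, where $L=(2+4v_1/\tau)\log(8/\eta)\lesssim\Delta$. Lemma \ref{lem:boost} and Markov's inequality give, respectively,
\begin{align*}
\PP'_x(E_x)\ge1-\eta/2,\qquad\PP'_\pi(E_x)\le e^{L+2\sqrt\kappa-I}.
\end{align*}
Choose $x_1,x_2,\ldots\in A'$ for as long as possible, subject to $\PP'_{x_j}(E_{x_j}\setminus\bigcup_{l<j}E_{x_l})\ge1-\eta$. The points are distinct, so the process stops after some number $M\ge1$ of steps. At that time $E=\bigcup_{j\le M}E_{x_j}$ satisfies $\PP'_x(E)\ge\eta/2$ for all $x\in A'$. Therefore $\eta/4\le\PP'_\pi(E)\le Me^{L+2\sqrt\kappa-I}$, and $\log M\ge\capa(A,v)-C\Delta$.

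Among all disjoint families $(G_j)$, the Voronoi partition maximizes $\sum_j\PP'_{x_j}(G_j)$. Hence at least $M/2$ of the points $x_j$ have a cell of $\PP'_{x_j}$-measure at least $1-2\eta$. Let $S$ consist of these points. Deleting the others only enlarges the cells. Fix $x\in S$ and put $F(Z)=2\sqrt{v_1}\max_{u\in S^x}\ip uZ$. By \eqref{eq:voronoi},
\begin{align*}
\PP(F>1)\le2\eta\le1/8<\PP(N(0,1)>1).
\end{align*}
This forces $2\sqrt{v_1}\|u\|\le1$ for all $u\in S^x$, so $F$ is $1$-Lipschitz and $\Var F\le1$. If $\EE F=1+r$ with $r>0$, Cantelli's inequality gives $1-2\eta\le1/(1+r^2)$, and so $r\le2\sqrt\eta=1/\kappa$. Thus $2\sqrt{v_1}\,w(S^x)\le1+1/\kappa$, which says that $S$ is a width $2\sigma$-packing.
\end{proof}

Fix $c\in(1,2]$ and let
\begin{align*}
H=\sup_A\big[\capa(A,v/c^2)-\capa(A,v)\big],
\end{align*}
the supremum being over finite non-empty $A\subset K$. We apply Proposition \ref{prop:cap} at $\sigma$ and at $\sigma/c$. Since $k(v/c^2)\le4k$, we get
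\begin{align}\label{eq:H}
|\log\Wloc(2\sigma,c)-H|\lesssim\Delta .
\end{align}
The lower bound on the risk follows at once.

\begin{lemma}\label{lem:lower}
We have $\frac12(c^2-1)k\ge\log\Wloc(2\sigma,c)-C\Delta$.
\end{lemma}

\begin{proof}
Combine \eqref{eq:capinc} and \eqref{eq:H}.
\end{proof}

\subsection{Upper Bound}

A least favorable prior need not achieve the capacity of any set, so \eqref{eq:capinc} cannot simply be reversed. We first localize the prior by revealing a very noisy observation. We then split the localized prior into pieces on which $D_x$ is nearly constant.

\begin{lemma}\label{lem:upper}
We have $\frac12(1-c^{-2})k\le\log\Wloc(2\sigma,c)+C\Delta$.
\end{lemma}

\begin{proof}
We first show that every prior satisfies
\begin{align}\label{eq:levels}
I_\pi(v/c^2)-I_\pi(v)\le H+2+\log(1+I_\pi(v)).
\end{align}
Compute $D_x$ at variance $v$. For integers $j\ge0$, let $A_j$ be the set of support points with $j\le D_x<j+1$. If $A_j$ is non-empty, the choice $\mathbb Q=\PP_\pi$ shows that $\capa(A_j,v)\le j+1$, and so $\capa(A_j,v/c^2)\le j+1+H$. Let $X\sim\pi$ and $J=\lfloor D_X\rfloor$. By the chain rule for mutual information,
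\begin{align*}
I_\pi(v/c^2)\le\operatorname{Ent}(J)+\EE(J+1+H),
\end{align*}
where $\operatorname{Ent}$ is Shannon entropy. Now $\EE J\le I_\pi(v)$, and comparison with the geometric distribution gives $\operatorname{Ent}(J)\le1+\log(1+\EE J)$. This proves \eqref{eq:levels}.

Next fix a prior $\pi$, and let $\pi'$ be the posterior law of $X\sim\pi$ given $X+\sqrt{\kappa v}Z$. Two conditionally independent Gaussian observations of $X$ are equivalent to a single one, whose precision is the sum of their precisions. The chain rule and \eqref{eq:immse} therefore give
\begin{align*}
\EE I_{\pi'}(t)=\frac12\int_{1/(\kappa v)}^{1/(\kappa v)+1/t}\mmse_\pi(1/\lambda)\,d\lambda .
\end{align*}
With $v'=v/(c^2+1/\kappa)$, it follows that
\begin{align*}
\EE I_{\pi'}(v)\le\frac{R(\kappa v)}{2v}\le\kappa^2,\qquad
\EE I_{\pi'}(v/c^2)-\EE I_{\pi'}(v)\ge\frac{c^2-1}{2v}\mmse_\pi(v').
\end{align*}
Apply \eqref{eq:levels} to $\pi'$, take expectations using Jensen's inequality, and take the supremum over $\pi$. We obtain
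\begin{align*}
H+2+\log(1+\kappa^2)\ge\frac{(c^2-1)\,k(v')}{2(c^2+1/\kappa)}\ge\frac{1-c^{-2}}2\Big(1-\frac1\kappa\Big)k\ge\frac{1-c^{-2}}2\,k-\frac12 .
\end{align*}
Now use \eqref{eq:H}.
\end{proof}

The two bounds match as $c\downarrow1$, which is our first main result.

\begin{theorem}\label{thm:main}
Let $K\subset\RR^n$ be star-shaped, bounded or not, and let $\sigma>0$. Put $k=R(\sigma^2)/\sigma^2$ and $\kappa=k+2$. For every $c\in(1,2]$,
\begin{align}\label{eq:sandwich}
\frac{1-c^{-2}}{2}\,k-C\sqrt{\kappa\log\kappa}\ \le\ \log\Wloc(2\sigma,c)\ \le\ \frac{c^2-1}{2}\,k+C\sqrt{\kappa\log\kappa}.
\end{align}
If moreover $c-1\asymp(\kappa^{-1}\log\kappa)^{1/4}$, then
\begin{align*}
\bigg|R(\sigma^2)-\sigma^2\,\frac{\log\Wloc(2\sigma,c)}{\log c}\bigg|\lesssim\sigma^2\kappa^{3/4}\log^{1/4}\kappa .
\end{align*}
\end{theorem}

\begin{proof}
Lemmas \ref{lem:lower} and \ref{lem:upper} give \eqref{eq:sandwich}. Both $(1-c^{-2})/2$ and $(c^2-1)/2$ equal $(1+O(c-1))\log c$. Hence $|k-\log\Wloc(2\sigma,c)/\log c|\lesssim(c-1)k+\Delta/(c-1)$, and the stated choice of $c$ balances the two terms.
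\end{proof}

\begin{remark}
Choosing $c$ requires only the order of $\kappa$. By \eqref{eq:sandwich}, this order is $1+\log\Wloc(2\sigma,2)$. For convex $K$ it is also given by \eqref{eq:ney}.
\end{remark}

\section{Examples}\label{sec:examples}

\subsection{A Single Spike}

We first check the normalization on a known case. Let $K$ consist of the vectors with at most one non-zero coordinate. Let $\gamma_M$ be the expected maximum of $M$ independent standard normals, so that $\gamma_M\sim\sqrt{2\log M}$. Fix $c\in(1,2]$, and take $A=\{re_1,\ldots,re_n\}$ with $r=\sigma\gamma_n/c$. Every $S\subset A$ has $w(S^x)=\gamma_{|S|}/(2r)$. Therefore $W(2\sigma/c,A)=n$, while $W(2\sigma,A)=n^{c^{-2}+o(1)}$ as $n\to\infty$. Lemma \ref{lem:lower} gives $k\ge(2c^{-2}-o(1))\log n$. Letting $c\downarrow1$, we recover the sharp lower bound $R(\sigma^2)\ge(2-o(1))\sigma^2\log n$; compare \cite{DJHS}.

\subsection{Nearly Isometric Sets}

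The quantity $\Wloc$ is stable under small distortions of the metric. Consequently so is the exact minimax constant, even for non-linear maps between spaces of different dimensions. A related comparison of entropies under contractions appears in \cite{AL}.

\begin{corollary}
Let $K$ and $K'$ be star-shaped, with minimax risks $k\sigma^2$ and $k'\sigma^2$, and here let $\kappa=2+\max(k,k')$. Suppose that a bijection $f:K\to K'$ and its inverse are both $(1+\eta)$-Lipschitz. Then $|k-k'|\lesssim\theta\kappa$, where $\theta=\sqrt\eta+(\kappa^{-1}\log\kappa)^{1/4}$.
\end{corollary}

\begin{proof}
We may assume $\theta\le1/10$. Put $L=1+\eta$ and $c=1+\theta$, so that $cL^6\le2$. The identity
\begin{align*}
\bigg\|\frac{y}{\|y\|^2}-\frac{z}{\|z\|^2}\bigg\|=\frac{\|y-z\|}{\|y\|\,\|z\|}
\end{align*}
shows that corresponding distances in $S^x$ and $f(S)^{f(x)}$ differ by a factor of at most $L^3$. By the Sudakov--Fernique inequality \cite{BLM}, so do the widths of these sets. Hence $\Wloc_{K'}(2\sigma,c)\le\Wloc_K(2L^3\sigma,cL^6)$. Now \eqref{eq:sandwich} and Lemma \ref{lem:basic}(b) give $(1-c^{-2})k'\le(c^2L^{12}-1)k+C\sqrt{\kappa\log\kappa}$. Since $\eta\le\theta^2$, this yields $k'\le k+C\theta\kappa$. The reverse bound is symmetric.
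\end{proof}

For instance, consider a linear model with coefficient vector in $K$, whose design matrix is a $(1+o(1))$-isometry on $K-K$. If $k\to\infty$, its minimax prediction risk is $(1+o(1))R(\sigma^2)$.

\subsection{Cartesian Powers}

When $k$ is bounded, the error term in Theorem \ref{thm:main} is not negligible. Passing to powers of $K$ removes it.

\begin{corollary}
For every star-shaped $K$ and every $\sigma>0$,
\begin{align*}
R(\sigma^2)=\sigma^2\lim_{c\downarrow1}\limsup_{m\to\infty}\frac{\log\Wloc_{K^m}(2\sigma,c)}{m\log c}.
\end{align*}
\end{corollary}

\begin{proof}
The set $K^m$ is star-shaped. Product priors and blockwise estimators show, by Lemma \ref{lem:basic}(a), that its minimax risk is $mR(\sigma^2)$. Apply \eqref{eq:sandwich} to $K^m$.
\end{proof}

\section{Bounded or Unbounded Sets with Unknown $\sigma^2$}\label{sec:unknown}

We now turn to estimators which do not use $\sigma$. The function $\Psi$ of \eqref{eq:psi} is non-decreasing and $16$-Lipschitz, and it satisfies $\rho\le\Psi(\rho)\le\min(2\rho,1)$. On $[\frac13,\frac12]$ it is the larger of $\rho$ and $(3\rho-1)^2/(1-\rho)^2$.

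\subsection{Lower Bound}

The obstruction already appears for a Euclidean ball, where a Gaussian signal cannot be told apart from extra noise.

\begin{proposition}\label{prop:ball}
Let $K=B(0,\sqrt n)$. Then $\rho(v)\to1/(1+v)$ as $n\to\infty$, for each $v>0$. Let $\nu_n$ be estimators which do not depend on the variance. Denote by $\underline\psi(v)$ and $\overline\psi(v)$ the lower and upper limits of $\sup_{\mu\in K}\EE\|\nu_n-\mu\|^2/(nv)$ at variance $v$.
\begin{enumerate}
\item[(a)] If $\overline\psi$ is bounded, then $\underline\psi(1)\ge1$, which is twice the minimax value.
\item[(b)] If $\overline\psi\le1$ everywhere, then $\underline\psi(v)\ge\Psi(1/(1+v))$ for every $v>0$.
\end{enumerate}
\end{proposition}

\begin{proof}
After projecting, we may assume that all estimators take values in $K$. Let $\eta\in(0,1)$, $t>0$ and $v=\eta+t$. Take $X\sim N(0,\eta\II)$ and $Y=X+\sqrt tZ$. Since $\PP(X\notin K)\to0$, the Cauchy--Schwarz inequality shows that $\EE\|\nu_n(Y)-X\|^2$ exceeds the maximal risk of $\nu_n$ at variance $t$ by at most $o(n)$. On the other hand,
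\begin{align}\label{eq:pyth}
\EE\|\nu_n(Y)-X\|^2=n\eta t/v+\EE\|\nu_n(Y)-\eta Y/v\|^2 .
\end{align}
Applying this to $\delta_t$ and letting $\eta\uparrow1$ gives $\liminf\rho(t)\ge1/(1+t)$. The estimator $Y/(1+t)$ gives $\rho(t)\le1/(1+t)$.

The vector $Y$ also has the law of the data when $\mu=0$ and the variance is $v$. So \eqref{eq:pyth} and the triangle inequality in $L^2$ give
\begin{align*}
\sqrt{v\,\underline\psi(v)}\ge\eta/\sqrt v-\sqrt{t\,\overline\psi(t)-\eta t/v}.
\end{align*}
For (a), fix $v=1$ and let $t\downarrow0$. In case (b) the right side is at least $(\eta-t)/\sqrt v$. Fix $v$ and let $\eta\uparrow\min(1,v)$. We get $\underline\psi(v)\ge1$ for $v\le1$, and $\underline\psi(v)\ge(2-v)^2/v^2$ for $1\le v\le2$. With $\rho=1/(1+v)$ we have $(2-v)/v=(3\rho-1)/(1-\rho)$. Together with $\underline\psi(v)\ge\rho$, this proves (b).
\end{proof}

\subsection{Upper Bound}

By Lemma \ref{lem:basic}(a) we may assume that $K$ is closed. We start with a pilot estimator. For $j\in\mathbb Z$, fix a maximal $2^j$-separated set $\mathcal N_j\subset K$. Let $y_j$ be its nearest point to $Y$, with ties broken by a fixed enumeration. Call $j$ \emph{stable} if
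\begin{align*}
\|y_i-y_{i+1}\|\le12\cdot2^i\qquad\text{for all }i\ge j .
\end{align*}
If $2^i\ge\operatorname{dist}(Y,K)$, then $\|y_i-Y\|\le2^{i+1}$, so all large $j$ are stable. Let $\tilde\mu=y_j$ for the least stable $j$. If every $j$ is stable, let $\tilde\mu=\lim_{j\to-\infty}y_j$. Then $\tilde\mu\in K$ is a Borel function of $Y$, and $\|\tilde\mu-y_j\|\le12\cdot2^j$ for every stable $j$.

\begin{lemma}\label{lem:pilot}
If $\mu\in K$ and $4^j\ge800\kappa v$, then $\PP(\|\tilde\mu-\mu\|>16\cdot2^j)\lesssim\exp(-4^j/(2v))$.
\end{lemma}

\begin{proof}
Let $i\ge j$, $L\ge1$ and $M=|\mathcal N_i\cap B(\mu,L2^i)|$. We claim that $\log M\le16L^2\kappa$. We may assume $\log M\ge4\log2$. At variance $t=2L^24^i/\log M$, Fano's inequality gives
\begin{align*}
R(t)\ge\frac{4^i}{4}\Big(1-\frac{L^24^i/(2t)+\log2}{\log M}\Big)\ge\frac{4^i}8>R(v).
\end{align*}
Hence $t>v$, and so $k\ge k(t)\ge\log M/(16L^2)$, as claimed.

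Pick $x\in\mathcal N_i$ within $2^i$ of $\mu$. Suppose that $z\in\mathcal N_i$ has $r=\|z-\mu\|\ge4\cdot2^i$. Then $\|Y-z\|\le\|Y-x\|$ requires $2\ip{\xi}{z-x}\ge15r^2/16$, while $\|z-x\|\le5r/4$. This has probability at most $\exp(-r^2/(16v))$. Summing over the shells $l2^i<r\le(l+1)2^i$,
\begin{align*}
\PP(\|y_i-\mu\|>4\cdot2^i)\le\sum_{l\ge4}\exp\Big(25l^2\kappa-\frac{l^24^i}{16v}\Big)\le\sum_{l\ge4}\exp\Big(-\frac{l^24^i}{32v}\Big)\lesssim\exp\Big(-\frac{4^i}{2v}\Big).
\end{align*}
Now sum over $i\ge j$. If none of these events occurs, then $j$ is stable and $\|\tilde\mu-\mu\|\le16\cdot2^j$.
\end{proof}

For unbounded $K$ we have $\kappa v\lesssim R(v)$, so Lemma \ref{lem:pilot} already proves the conjecture of \cite{Ney}. The sharp constant takes more work, because the residual variance $\|Y-\tilde\mu\|^2/n$ can be far below $v$. The next lemma will show that this is likely only when $\rho(v)$ is at least about $1/2$.

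\begin{lemma}\label{lem:near}
Let $\beta\in(0,1]$. Suppose that with probability at least $p>0$, both $\|Y-\tilde\mu\|\le\beta\sqrt{nv}$ and $\big|\|\xi\|-\sqrt{nv}\big|\le\beta\sqrt{nv}$. Then for every $t>0$,
\begin{align*}
\Big(\sqrt{\rho(t)t/v}+\beta\Big)^2\Big(1+(1+2\beta)^2\frac vt\Big)\ge e^{-2\beta}p^{2/n}.
\end{align*}
\end{lemma}

\begin{proof}
Let $G$ have the law of $Y$ conditioned on the stated event, and write $h$ for differential entropy. The density of $G$ is at most $p^{-1}(2\pi v)^{-n/2}e^{-n(1-\beta)^2/2}$. Hence $h(G)\ge\frac n2\log(2\pi ev)-n\beta+\log p$. Put $X=\tilde\mu(G)\in K$ and $Y'=X+\sqrt tZ$. Then $\|X-\mu\|\le(1+2\beta)\sqrt{nv}$ and $\EE\|G-\delta_t(Y')\|^2\le(\sqrt{R(t)}+\beta\sqrt{nv})^2$. Gaussians maximize entropy under a second moment constraint, so
\begin{align*}
I(G;Y')\le\frac n2\log\Big(1+(1+2\beta)^2\frac vt\Big),\qquad
h(G\mid Y')\le\frac n2\log\Big(2\pi ev\big(\sqrt{\rho(t)t/v}+\beta\big)^2\Big).
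\end{align*}
The two left sides add up to $h(G)$.
\end{proof}

The curve $\Psi$ enters through the following inequality. For $\alpha\in[0,1]$ and $z>0$ define
\begin{align*}
a=a(\alpha)=\max\{2\alpha-1,\ \min(\alpha,3/5)\},\qquad\Lambda(\alpha,z)=1-2(1-a)+\frac{(1-a)^2}{z}.
\end{align*}

\begin{lemma}\label{lem:psi}
If $z\ge1-\alpha$, then $1-a\le2z$. If in addition $z\le1$, then $\Lambda(\alpha,z)\le\Psi(\alpha/(\alpha+z))$.
\end{lemma}

\begin{proof}
We have $1-a\le2(1-\alpha)\le2z$. Hence $\Lambda\le1$, which settles the case $z\le\alpha$. Suppose from now on that $z\ge\alpha$.

For $\alpha\le4/5$ we show that $\Lambda\le\alpha/(\alpha+z)$. After multiplication by $z$, the left side is affine in $z$ and the right side is concave. So it suffices to check the endpoints of an interval containing $z$. If $\alpha\le3/5$ we use $[1-\alpha,1]$. There is equality at $1-\alpha$, and $\Lambda(\alpha,1)=\alpha^2\le\alpha/(1+\alpha)$. If $3/5\le\alpha\le4/5$ we use $[\alpha,1]$. Here $\Lambda(\alpha,\alpha)\le7/15<1/2$ and $\Lambda(\alpha,1)=9/25<3/8\le\alpha/(1+\alpha)$.

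For $\alpha\ge4/5$ we have $a=2\alpha-1\ge1/2$, so $z\Lambda=(1-a)^2+(2a-1)z\le a^2$. Therefore $\Lambda\le(2\alpha-z)^2/z^2$. This equals $(3\rho-1)^2/(1-\rho)^2$ at $\rho=\alpha/(\alpha+z)\in[\frac49,\frac12]$.
\end{proof}

Our estimator is given in Algorithm \ref{alg}. In words, it adds a little noise to $Y$ many times and feeds the results to the known-variance estimators $\delta_t$. Each output $\nu$ proposes a direction $Y-\nu$ for the noise. Its score $b$ is a lower confidence bound for $\cos\angle(\xi,Y-\nu)$ divided by the noise level, and $b^{-2}$ is a generalized cross-validation criterion. We keep the direction with the best score. That score confines the variance, approximately, to an interval $[\hat t,b_1^{-2}]$. We then move from $Y$ along the chosen direction, by a distance that is acceptable for every variance in this interval.

\begin{algorithm}[ht]
\caption{Estimation with Unknown $\sigma^2$}\label{alg}
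Compute $\tilde\mu$ and $\hat v=\|Y-\tilde\mu\|^2/n$. If $\hat v=0$, return $\nu''=Y$\;
Set $m=k(\hat v)+2$ and $q=m^{1/40}$. Let $\tau$ be the largest integer power of $2$ not exceeding $\hat vq^{-6}$\;
Let $\mathcal T$ be the set of grid points $t=e^{j/\sqrt n}$, $j\in\mathbb Z$, with $|\log(t/(\hat v+\tau))|\le m/\sqrt n$\;
\For{$t\in\mathcal T$ and $i=1,\ldots,\lceil\exp(q^{12})\rceil$}{
Draw a fresh $Z\sim N(0,\II)$ and set $\nu=\delta_t(Y+\sqrt\tau Z)$\;
Set $\df=\ip Z{\nu-\tilde\mu}/\sqrt\tau$ and $\pen=(q^7\|\nu-\tilde\mu\|+q^9\sqrt{m\hat v})/\sqrt\tau$\;
Give $\nu$ the score $b=(n-\df-\pen)/(\sqrt n\,\|Y-\nu\|)$, or $b=0$ if $\nu=Y$\;
}
If the largest score is positive, call it $b_0$ and put $u=(Y-\nu)/\|Y-\nu\|$ for the first $\nu$ attaining it. Otherwise put $b_0=0$ and $u=0$\;
Set $b_1=\big(b_0^2+m/(nq^5\hat v)\big)^{1/2}$, $\ \hat t=\inf\{t>0:tb_1^2\ge1-\rho(t)\}$ and $\alpha=1-\hat tb_1^2$\;
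Set $\nu'=Y-(1-a(\alpha))\sqrt n\,u/b_1$, and let $\nu''$ be its projection onto $B(\tilde\mu,q\sqrt{m\hat v})$\;
Return the projection of $\nu''$ onto the closed convex hull of $K$\;
\end{algorithm}

Since $\hat t\le b_1^{-2}$, we always have $\alpha\in[0,1]$. Only countably many estimators $\delta_t$ occur, so the output is a Borel function of $Y$ and the auxiliary draws. Let $\nu^*(Y)$ be its average over the draws. This estimator depends only on $K$. By Jensen's inequality, its risk is at most that of the output.

\begin{theorem}\label{thm:unknown}
Let $K\subset\RR^n$ be star-shaped, bounded or not. For every $\sigma>0$, with $\kappa=2+R(\sigma^2)/\sigma^2$,
\begin{align*}
\sup_{\mu\in K}\EE\|\nu^*-\mu\|^2\le n\sigma^2\,\Psi\Big(\frac{R(\sigma^2)}{n\sigma^2}\Big)+C\kappa^{-1/40}R(\sigma^2).
\end{align*}
In particular, the risk is always at most $(2+C\kappa^{-1/40})R(\sigma^2)$. It is at most $(1+C\kappa^{-1/40})R(\sigma^2)$ whenever $R(\sigma^2)\le\rho_*n\sigma^2$.
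\end{theorem}

\begin{proof}
Fix $\mu\in K$ and $v=\sigma^2$. Put $Q=\kappa^{1/40}$ and $s=\|\xi\|/\sqrt n$, and note that $Q^{40}=\kappa\le3n$.

\emph{Step 1: reduction to a likely event.} Let
\begin{align*}
U=1+\frac{\|\tilde\mu-\mu\|+\big|\|\xi\|-\sqrt{nv}\big|}{\sqrt{\kappa v}}.
\end{align*}
By Lemma \ref{lem:pilot} and Gaussian concentration, $\EE U^{12}\lesssim1$, and $\PP(U>C_0)\lesssim1/\kappa$ for an absolute $C_0$. The triangle inequality gives
\begin{align}\label{eq:vhat}
|\sqrt{\hat v}-\sqrt v|\le U\sqrt{\kappa v/n}.
\end{align}
Thus $\hat v\lesssim U^2v$, and so $m\gtrsim\kappa/U^2$ by Lemma \ref{lem:basic}(b). (When $\hat v=0$, set $m=n+2$.) We also have $m\lesssim U^2\kappa$. Indeed, if $\hat v\ge v/4$ then $k(\hat v)\le4k$, and otherwise \eqref{eq:vhat} gives $n\le4U^2\kappa$. Consequently
\begin{align}\label{eq:crude}
\|\nu''-\mu\|\le\|\tilde\mu-\mu\|+q\sqrt{m\hat v}\lesssim U^3Q\sqrt{\kappa v}.
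\end{align}
The last projection does not increase the error, and it makes the error at most $d$. If $\kappa$ is below an absolute constant, the risk is therefore $O(v\wedge d^2)$, and Lemma \ref{lem:basic}(c) completes the proof.

So assume that $\kappa$ exceeds a sufficiently large absolute constant. Then $\kappa v\asymp R(v)$. By \eqref{eq:crude} and Cauchy--Schwarz, an event of probability $O(1/\kappa)$ contributes $O(\kappa vQ^{-18})$ to the risk. We call such events negligible and discard them as they arise. It suffices to prove that outside a negligible event,
\begin{align}\label{eq:goal}
\|\nu''-\mu\|^2\le nv\,\Psi(\rho(v))+C\kappa v/Q .
\end{align}

The event $\mathcal E=\{U\le C_0,\ |s^2/v-1|\le Q/\sqrt n\}$ has a negligible complement. On $\mathcal E$ we have $m\asymp\kappa$, $q\asymp Q$, $\hat v\lesssim v$ and $|s^2/v-1|\lesssim Q^{-19}$. In Steps 2--4 we work on $\mathcal G=\mathcal E\cap\{\hat v\ge vQ^{-4}\}$. There,
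\begin{gather}
vQ^{-10}\lesssim\tau\lesssim vQ^{-6},\qquad\|\tilde\mu-\mu\|\lesssim\sqrt{\kappa v}\lesssim Q^2\sqrt{m\hat v},\label{eq:G}\\
\Big|\log\frac{\hat v+\tau}{v+\tau}\Big|\le\Big|\log\frac{\hat v}v\Big|\lesssim\frac{Q^{22}}{\sqrt n},\notag
\end{gather}
the last bound coming from \eqref{eq:vhat}. So $\tau$ lies in a deterministic set of $O(\log Q)$ values. Since $m\asymp Q^{40}$, the set $\mathcal T$ contains the grid point $t_\tau$ nearest to $v+\tau$ on the logarithmic scale, and it lies within $O(\kappa)$ grid steps of $t_\tau$. Thus all triples $(\tau,t,i)$ used on $\mathcal G$ belong to a deterministic set $\mathcal I$ with $\log|\mathcal I|\lesssim Q^{12}$. We may suppose that an independent $Z$ was drawn in advance for every triple.

\emph{Step 2: all scores are accurate.} Fix a triple in $\mathcal I$, and put $f=\nu-\mu$ and $\zeta=Y-\nu=\xi-f$. The vector $f$ is a function of $\xi+\sqrt\tau Z$. It is therefore independent of $\xi/v-Z/\sqrt\tau\sim N(0,(v^{-1}+\tau^{-1})\II)$. Also, $\tilde\mu$ is independent of $Z$. By a union bound, outside a negligible event all triples in $\mathcal I$ satisfy
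\begin{align*}
|\ip{\xi/v-Z/\sqrt\tau}f|\lesssim Q^6\|f\|/\sqrt\tau,\qquad|\ip Z{\tilde\mu-\mu}|\lesssim Q^6\|\tilde\mu-\mu\| .
\end{align*}
On $\mathcal E$ we also have $|\ip\xi f|\,|v^{-1}-s^{-2}|\lesssim Q\|f\|/\sqrt v$. Hence, by \eqref{eq:G}, on $\mathcal G$,
\begin{align*}
\big|\ip\xi f/s^2-\df\big|\le CQ^6\big(\|\nu-\tilde\mu\|+\|\tilde\mu-\mu\|\big)/\sqrt\tau\le\pen .
\end{align*}
Since $\ip\xi\zeta=ns^2-\ip\xi f$, every candidate with $\zeta\ne0$ satisfies
\begin{align}\label{eq:score}
\frac{\ip\xi\zeta-2s^2\pen}{\|\xi\|\,\|\zeta\|}\le sb\le\frac{\ip\xi\zeta}{\|\xi\|\,\|\zeta\|}.
\end{align}
In particular, whether or not $b_0=0$,
\begin{align}\label{eq:cos}
\ip\xi u\ge\sqrt n\,s^2b_0,\qquad sb_0\le1 .
\end{align}

\emph{Step 3: some score is large.} Fix one of the possible values of $\tau$, and let $t=t_\tau$. Let $T=\{y:\|\delta_t(y)-\mu\|^2\le(1+Q^{-6})R(t)\}$. By Markov's inequality, $T$ has measure at least $Q^{-6}/2$ under $N(\mu,t\II)$. The density of this law with respect to $N(\mu,(v+\tau)\II)$ has second moment
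\begin{align*}
\Big(1-\Big(1-\frac t{v+\tau}\Big)^2\Big)^{-n/2}\le\Big(1-\frac1{2n}\Big)^{-n/2}\le2,
\end{align*}
because $|\log(t/(v+\tau))|\le1/(2\sqrt n)$. By Cauchy--Schwarz, $\PP(Y+\sqrt\tau Z\in T)\ge Q^{-12}/8$. Apply Lemma \ref{lem:boost} with $\eta=\kappa^{-2}$, and take a union bound over $\tau$. Outside a negligible event, each draw with $t=t_\tau$ lands in $T$ with conditional probability at least $\exp(-CQ^{10}\log Q)$ given $Y$. There are at least $\exp(q^{12})$ such draws. So, outside another negligible event, one of them lands in $T$.

Consider this candidate. Since $t\le(1+CQ^{-6})s^2$, Lemma \ref{lem:basic}(b) gives $\|f\|^2\le R(s^2)+C\kappa vQ^{-6}$. Then \eqref{eq:G} gives $\pen\lesssim Q^9\sqrt{m\hat v/\tau}\lesssim Q^{32}=\kappa Q^{-8}$. Put $g=\|\xi\|^2-\|f\|^2-4s^2\pen$. If $g>0$ then $\zeta\ne0$. In that case \eqref{eq:score} and the identity $2\ip\xi\zeta=\|\xi\|^2+\|\zeta\|^2-\|f\|^2$ give
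\begin{align*}
sb\ge\frac{g+\|\zeta\|^2}{2\|\xi\|\,\|\zeta\|}\ge\frac{\sqrt g}{\|\xi\|}.
\end{align*}
Whatever the sign of $g$, we conclude that
\begin{align}\label{eq:large}
s^2b_0^2\ge g/\|\xi\|^2\ge1-\rho(s^2)-C\kappa Q^{-6}/n .
\end{align}

\emph{Step 4: the error of $\nu'$.} Let $z=s^2b_1^2$ and $\omega=s^2(b_1^2-b_0^2)=ms^2/(nq^5\hat v)$. On $\mathcal G$ we have $\kappa Q^{-5}/n\lesssim\omega\lesssim\kappa Q^{-1}/n$. By \eqref{eq:cos} and \eqref{eq:large},
\begin{align*}
1-\rho(s^2)\le z\le1+\omega .
\end{align*}
The condition $tb_1^2\ge1-\rho(t)$ is equivalent to $t+\phi(t)\ge b_1^{-2}$. We have just seen that it holds at $t=s^2$, and by Lemma \ref{lem:basic}(d) it holds for all $t>\hat t$. Hence $\hat t\le s^2$, and the monotonicity of $\phi$ gives $\phi(s^2)\ge b_1^{-2}-\hat t=\alpha/b_1^2$. These two inequalities say that
\begin{align}\label{eq:alpha}
z\ge1-\alpha,\qquad\rho(s^2)\ge\frac{\alpha}{\alpha+z}.
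\end{align}
Now expand $\|\nu'-\mu\|^2=\|\xi-(1-a)\sqrt n\,u/b_1\|^2$. Using \eqref{eq:cos}, the bound $b_0/b_1\ge b_0^2/b_1^2=1-\omega/z$, and $1-a\le2z$, we get
\begin{align}\label{eq:loss}
\frac{\|\nu'-\mu\|^2}{ns^2}\le1-2(1-a)\frac{b_0}{b_1}+\frac{(1-a)^2}z\le\Lambda(\alpha,z)+4\omega .
\end{align}
If $z\le1$, Lemma \ref{lem:psi} and \eqref{eq:alpha} give $\Lambda(\alpha,z)\le\Psi(\rho(s^2))$. If $1<z\le1+\omega$, they give
\begin{align*}
\Lambda(\alpha,z)\le\Lambda(\alpha,1)\le\Psi\Big(\frac\alpha{\alpha+1}\Big)\le\Psi(\rho(s^2))+16\omega .
\end{align*}
By Lemma \ref{lem:basic}(b), $|\rho(s^2)-\rho(v)|\lesssim\rho(v)Q^{-19}$. Therefore $\nu'$ satisfies the bound \eqref{eq:goal}.

\emph{Step 5: the error of $\nu''$.} Choose an absolute $C_1\ge1$ such that, on $\mathcal E$, the inequality $\hat v\ge C_1vQ^{-2}$ implies $\|\tilde\mu-\mu\|\le q\sqrt{m\hat v}$. In that case $\mathcal G$ holds and $\|\nu''-\mu\|\le\|\nu'-\mu\|$, which gives \eqref{eq:goal}.

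It remains to treat $\mathcal D=\mathcal E\cap\{\hat v<C_1vQ^{-2}\}$. If $\PP(\mathcal D)\le1/\kappa$, it is negligible. Otherwise apply Lemma \ref{lem:near} with $\beta=\sqrt{C_1}/Q$, $p=1/\kappa$ and $t=v$. Since $n^{-1}\log\kappa\lesssim1/Q$, it gives $\rho(v)\ge\frac12-C/Q$. Then $n\lesssim\kappa$ and $\Psi(\rho(v))\ge1-C/Q$. So on $\mathcal E$, every point within $O(\sqrt{nv}/Q)$ of $Y$ satisfies the bound \eqref{eq:goal}. On $\mathcal D$ the pilot $\tilde\mu$ is such a point. If $\hat v<vQ^{-4}$, then so is $\nu''$, because $q\sqrt{m\hat v}\lesssim\sqrt{nv}/Q$. If $\hat v\ge vQ^{-4}$, then Step 4 applies, and $\nu''$ lies on the segment from $\tilde\mu$ to $\nu'$. Both endpoints satisfy the bound, so \eqref{eq:goal} follows by convexity.
\end{proof}

For cones, such as monotone sequences, sparse vectors or matrices of bounded rank, the restriction $\rho\le\rho_*$ is not needed.

\begin{corollary}\label{cor:cone}
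Suppose that $\lambda K\subset K$ for all $\lambda\ge0$, and run Algorithm \ref{alg} with $a(\alpha)=\alpha$. Then its risk is at most $(1+C\kappa^{-1/80})R(\sigma^2)$ for all $\sigma>0$ and $\mu\in K$.
\end{corollary}

\begin{proof}
By scaling, $\rho(t)=\rho$ is constant. We follow the previous proof, with $nv\rho+C\kappa v/\sqrt Q$ on the right side of \eqref{eq:goal}. Steps 1--3 are unchanged. In Step 4 we have $a=\alpha=\rho$ and $z\ge1-\rho$. Hence \eqref{eq:loss} still holds, and $\Lambda\le\rho$. In Step 5 we apply Lemma \ref{lem:near} with $t=\beta v$. It gives $(\sqrt\rho+\sqrt\beta)^2(\beta+(1+2\beta)^2)\ge1-C/Q$, so $\rho\ge1-C/\sqrt Q$. Thus points within $O(\sqrt{nv}/Q)$ of $Y$ again satisfy the required bound, and the rest of Step 5 is unchanged.
\end{proof}

\section{Discussion}\label{sec:discussion}

We have identified the leading constant of the minimax risk over an arbitrary star-shaped set, and the worst-case asymptotic price of an unknown variance. Three questions remain open. First, we do not know whether every convex set admits an estimator with risk at most $2R(\sigma^2)$ for all $\sigma$, with no remainder term. Proposition \ref{prop:ball} rules out any smaller factor, while for bounded $R(\sigma^2)/\sigma^2$ our proof gives only an absolute constant. Second, we do not claim that the exponents in the remainder terms are optimal, and $1/40$ was chosen to keep the proof short. Third, $\Psi$ is optimal over the class of all convex sets, but Corollary \ref{cor:cone} shows that particular sets can do better. It would be interesting to read the price of an unknown variance for a given set from its local geometry.

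\end{document}
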